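# Finite orbits of integer polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whang proved that a finite subset of $\mathbb Z^N$ which is permuted transitively by polynomial maps with integer coefficients has size bounded in terms of $N$ alone. The paper determines the order of growth of the optimal bound $C(N)$: it lies between $(1-o(1))\,6^N N!$ and $c\cdot 12^N(N+3)!$, where $c$ is an absolute constant. In particular, $\log C(N)=N\log N+O(N)$. The upper bound extends to every Noetherian domain with two finite residue fields of distinct characteristics, and to endomorphisms of projective space with good reduction at two such primes. For orbits within one residue class modulo $6$ it is sharp up to a factor $O(N^3)$.

## 1. Introduction.

A polynomial map $\mathbb Z^N\to\mathbb Z^N$ with integer coefficients cannot have arbitrarily long cycles, whatever its degree. The possible lengths are well understood through the work of Pezda. The maximum is $24$ for $N=2$ and $112$ for $N=3$, and it never exceeds $2(4^N-2^N)$; see [12], [13] and the summary in [8, Example 22]. For related bounds on the periods of a single map see [5], [6], [7], [11].

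Much less is known when several maps act at once. Let $S$ be any set of such maps. Following Whang [15], call a point *$S$-periodic* if its orbit under the monoid generated by $S$ is finite and is permuted by every member of $S$. Let $C(N)$ be the supremum of the sizes of these orbits, over all $S$ and all $S$-periodic points.

Whang proved that $C(N)$ is finite and gave an explicit bound; see also Kim [8]. This leaves the problem of how fast $C(N)$ really grows. Reduction modulo a prime $p$ leads to subgroups of $GL_N(\mathbb F_p)$, whose orders can be exponential in $N^2$, and I know of no earlier estimate of the form $\log C(N)=o(N^2)$. In the other direction, signed permutations of coordinates give $C(N)\ge 2^NN!$.

The following theorem determines $C(N)$ up to a factor $2^{N+o(N)}$.

**1.1 Theorem.** *There is an absolute constant $c$ such that for all $N\ge2$*
$$4^N\left\lfloor (3/2)^N\right\rfloor N!\ \le\ C(N)\ \le\ c\cdot 12^N\,(N+3)!.$$

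For instance, the integer plane contains a periodic orbit of $64$ points.

To state the general upper bound we fix some terminology. Let $A$ be a commutative domain, and let $O\subset A^N$ be finite and nonempty. Denote by $G(O)$ the group of all permutations of $O$ induced by polynomial maps with coefficients in $A$. Call $O$ *homogeneous* if $G(O)$ is transitive. The homogeneous sets are exactly the orbits of $S$-periodic points, so $C(N)$ is the largest size of a homogeneous subset of $\mathbb Z^N$.

**1.2 Theorem.** *There is an absolute constant $c$ with the following property. Let $A$ be a Noetherian domain, and let $\mathfrak p_1,\mathfrak p_2$ be maximal ideals whose residue fields have finite orders $q_1,q_2$ and distinct characteristics.*

*$1^\circ$ If a finite set $B\subset A^N$ lies in one residue class modulo $\mathfrak p_1\cap\mathfrak p_2$, then*
$$|G(B)|\le c\,\bigl((q_1-1)(q_2-1)\bigr)^N(N+3)!.$$

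*$2^\circ$ If $O\subset A^N$ is homogeneous, then*
$$|O|\le c\,\bigl(q_1(q_1-1)\,q_2(q_2-1)\bigr)^N(N+3)!.$$

The upper bound of 1.1 is the case $A=\mathbb Z$, $q_1=2$, $q_2=3$.

Section 2 proves the lower bound by gluing $p$-adic orbits. Section 3 shows that, apart from cyclic factors whose order is the residue characteristic, the composition factors of $G(B)$ are already visible in the Jacobi matrices modulo $\mathfrak p_i$. Section 4 compares this information in the two characteristics and proves 1.2. Only that section depends on the classification of finite simple groups. Section 5 discusses consequences and the remaining gap.

## 2. Explicit constructions.

Let a group $G$ act on a finite set $\Omega$. A *realization* of this action in $A^N$ is an injection $\iota\colon\Omega\to A^N$ under which every element of $G$ is induced by a polynomial map over $A$.

Denote by $R_A(\iota)$ the $A$-subalgebra of $A^\Omega$ generated by the $N$ coordinate functions of $\iota$. An injection $\iota$ is a realization iff $R_A(\iota)$ is $G$-invariant. For $A=\mathbb Z_p$ we write $R_p(\iota)$.

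In this section we prove the following theorem, which contains the lower bound of 1.1.

**2.1 Theorem.** *Let $N\ge2$, let $D$ be the Klein four-group, and put $m=\lfloor(3/2)^N\rfloor$. Then the regular action of the group*
$$G=(D\wr \mathrm{Sym}_N)\times\mathbb Z/m$$
*has a realization in $\mathbb Z^N$.*

We need three lemmata.

**2.2 Lemma.** *$1^\circ$ For every $\iota\colon\Omega\to\mathbb Z_p^N$ and $a\in\mathbb Z_p^N$, the characteristic function of $\{\omega:\iota(\omega)\equiv a \pmod p\}$ lies in $R_p(\iota)$. In particular, if $\iota$ is injective modulo $p$, then $R_p(\iota)=\mathbb Z_p^\Omega$.*

*$2^\circ$ On a finite set $U$ of units of $A$, the function $z\mapsto z^{-1}$ agrees with a polynomial over $A$.*

*Proof of the lemma 2.2.* The function $u=\prod_{j=1}^N\bigl(1-(\iota_j-a_j)^{p-1}\bigr)$ is congruent to $1$ modulo $p$ on the set in question and to $0$ elsewhere. Hence $u^{p^k}$ tends to the characteristic function as $k\to\infty$. The algebra $R_p(\iota)$ is a submodule of $\mathbb Z_p^\Omega$, so it is closed. This proves $1^\circ$.

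For $2^\circ$ put $F(z)=\prod_{u\in U}(z-u)$. Then $F(0)$ is a unit, and $(F(0)-F(z))/(zF(0))$ is the required polynomial. $\square$

The next lemma extends to group actions the local–global principle which Pezda [13] established for cycles.

**2.3 Lemma.** *Let $N\ge2$. If an action of $G$ on $\Omega$ has a realization in $\mathbb Z_p^N$ for every prime $p$, then it has one in $\mathbb Z^N$.*

*Proof of the lemma 2.3.* Let $\iota^{(p)}$ be the given realizations, and put $R=R_p(\iota^{(p)})$. Since $\iota^{(p)}$ is injective, Lagrange interpolation shows that $R\supset p^{\nu_p}\mathbb Z_p^\Omega$ for some $\nu_p\ge0$. Suppose that
$$\iota\equiv\iota^{(p)}\pmod{p^{\nu_p+1}}.\tag{1}$$
Then the coordinates of $\iota$ differ from those of $\iota^{(p)}$ by elements of $pR$. Thus $R_p(\iota)\subset R$ and $R_p(\iota)+pR=R$. By Nakayama's lemma, $R_p(\iota)=R$.

Now construct $\iota\colon\Omega\to\mathbb Z^N$ by the Chinese remainder theorem, in two steps. First choose an injective first coordinate $\iota_1$ satisfying (1) for all primes $p\le|\Omega|$. Let $P$ be the finite set of primes $p>|\Omega|$ modulo which $\iota_1$ is not injective. Then choose the other coordinates so that (1) holds for all $p\le|\Omega|$ and $\iota_2$ is injective modulo every $p\in P$.

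For $p\le|\Omega|$ the algebra $R_p(\iota)$ is $G$-invariant by the first paragraph. For $p>|\Omega|$ the map $\iota$ is injective modulo $p$, so $R_p(\iota)=\mathbb Z_p^\Omega$ by 2.2.

Finally, $R_{\mathbb Z}(\iota)$ has finite index in $\mathbb Z^\Omega$, and $R_{\mathbb Z}(\iota)\otimes\mathbb Z_p=R_p(\iota)$. Hence an element of $\mathbb Z^\Omega$ lies in $R_{\mathbb Z}(\iota)$ iff it lies in every $R_p(\iota)$. So $R_{\mathbb Z}(\iota)$ is $G$-invariant. $\square$

**2.4 Lemma.** *Let $H$ be a subgroup of index at most $p^N$ in a finite group $G$. If the regular action of $H$ has a realization in $\mathbb Z_p^N$ whose image lies in one residue class modulo $p$, then the regular action of $G$ has a realization in $\mathbb Z_p^N$.*

*Proof of the lemma 2.4.* After a translation, the given realization is a map $\kappa\colon H\to p\mathbb Z_p^N$. Let $f_h$ be a polynomial map inducing $h\in H$. Choose representatives $g_1,\dots,g_k$ of the left cosets of $H$, and vectors $a_1,\dots,a_k$ which are distinct modulo $p$. Put
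$$\iota(g_ih)=a_i+\kappa(h).$$
This map is injective. If $g\in G$ and $gg_i=g_jh$, then $g$ acts on $\iota(g_iH)$ by the polynomial map $z\mapsto a_j+f_h(z-a_i)$. By 2.2, the characteristic functions of the sets $\iota(g_iH)$ are polynomial on $\iota(G)$. Multiplying the $k$ maps by these functions and adding, we obtain a polynomial map which induces $g$. $\square$

*Proof of the theorem 2.1.* Write $D=\langle\sigma,\tau\rangle$. By 2.3 it suffices to find, for each $p$, a subgroup $H$ as in 2.4.

For odd $p$ take $H=\langle\sigma\rangle\wr\mathrm{Sym}_N$. Its index is $2^Nm\le3^N\le p^N$. Let it act by signed permutations of coordinates. The orbit of $(p,2p,\dots,Np)$ is regular and lies in $p\mathbb Z_p^N$.

For $p=2$ take $H=D\wr\mathrm{Sym}_N$. Its index is $m\le2^N$. Let $D$ act on $\mathbb Z_2^\times$ by $\sigma(z)=-z$ and $\tau(z)=z^{-1}$. Then $H$ acts on $(\mathbb Z_2^\times)^N$, which is a single residue class modulo $2$. The orbit of $(3,5,\dots,2N+1)$ is regular, because the $4N$ numbers $\pm(2i+1)^{\pm1}$ are distinct. On this orbit the action is polynomial by 2.2, $2^\circ$. $\square$

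## 3. Hensel lift for groups.

Between two consecutive powers of a maximal ideal, a polynomial map acts on differences of nearby points through its Jacobi matrix. For a single map this linearization is a standard way to control cycle lengths; see Anashin [1, Lemma 3.13], and also [5], [11], [13]. We need a version for groups, in which the Jacobi matrices are allowed to be singular.

**3.1 Theorem.** *Let $A$ be a Noetherian domain, and let $\mathfrak p$ be a maximal ideal with residue field $\mathbb F_q$ of characteristic $p$. Let $B\subset A^N$ be a finite set lying in one residue class modulo $\mathfrak p$, and let $H\le G(B)$. Then $H$ is a quotient of a finite group $\Gamma$ which has a normal $p$-subgroup $\Delta$ such that $\Gamma/\Delta$ embeds in $GL_N(\mathbb F_q)$.*

*Proof.* Fix $x\in B$. Consider all pairs
$$\bigl(f|_B,\ f'(x)\bmod\mathfrak p\bigr)\in H\times\mathrm{Mat}_N(\mathbb F_q),$$
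where $f$ is a polynomial map inducing an element of $H$, and $f'$ is its Jacobi matrix. All points of $B$ are congruent modulo $\mathfrak p$, so by the chain rule these pairs form a finite semigroup. It projects onto $H$.

Let $\Gamma$ be a minimal subsemigroup which projects onto $H$. For $\gamma\in\Gamma$, the subsemigroups $\gamma\Gamma$ and $\Gamma\gamma$ also project onto $H$, so both equal $\Gamma$. Therefore $\Gamma$ is a group. Its identity has the form $(1,E)$ with $E^2=E$.

The map $(g,M)\mapsto M+I-E$ is a homomorphism $\Gamma\to GL_N(\mathbb F_q)$. Its kernel $\Delta$ consists of the elements of $\Gamma$ of the form $(g,E)$. We must show that $\Delta$ is a $p$-group.

Suppose that $(g,E)\in\Delta$ has prime order $n\ne p$, and let $f$ be a polynomial map giving this pair. Choose $y\in B$ with $f(y)\ne y$, and put
$$\delta_i=f^{i+1}(y)-f^i(y)\qquad(i\ge0).$$
By Krull's intersection theorem there is a largest $k\ge1$ with $\delta_0\in\mathfrak p^kA^N$. Polynomial maps preserve congruences, so every $\delta_i$ lies in $\mathfrak p^kA^N$. Since $2k\ge k+1$, Taylor's formula gives
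$$\delta_{i+1}\equiv E\delta_i\pmod{\mathfrak p^{k+1}}.\tag{1}$$

As $E^2=E$, (1) implies $\delta_i\equiv E\delta_0$ for all $i\ge1$. But $\delta_n=\delta_0$, so all the $\delta_i$ are congruent to $\delta_0$. Consequently
$$0=f^n(y)-y=\delta_0+\dots+\delta_{n-1}\equiv n\delta_0\pmod{\mathfrak p^{k+1}}.$$
Since $n$ is invertible in $\mathbb F_q$, this contradicts the choice of $k$. $\square$

## 4. Estimates of composition factors.

We use the following published facts. In them, $S$ is a nonabelian finite simple group, $F$ is a field of characteristic $p$, and $c_1\ge4$ is an absolute constant.

Say that a simple group is *of type $p$* if it is cyclic of order $p$, or if it is of Lie type in characteristic $p$ and is isomorphic neither to an alternating group nor to a group of Lie type in another characteristic. The last condition removes only finitely many groups. No simple group is of two different types.

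**(F1)** A primitive permutation group of degree $m$ which does not contain $\mathrm{Alt}_m$ has order less than $4^m$ (Praeger and Saxl [14]).

**(F2)** If $n\ge9$ and $\mathrm{Alt}_n$ embeds in $PGL_a(F)$, then $a\ge n-2$ (see [9, Proposition 5.3.7]).

**(F3)** If $S$ embeds in $PGL_a(F)$, is not of type $p$, and is not $\mathrm{Alt}_n$ with $n\ge9$, then $|\mathrm{Aut}\,S|\le c_1^a$. This follows from the classification and the Landazuri–Seitz lower bounds for degrees in non-defining characteristic [10]; see [9, §5.3].

**(F4)** The group $\mathrm{Out}\,S$ is solvable and has order at most $c_1\log_2|S|$ (see the tables in [9, §5.1]).

Fix $K=\max\{60!,\,c_1^2\}$. Call $\mathrm{Alt}_n$, $n\ge5$, *large* if $K^{n-4}<n!/2$. This forces $n>60$. For any finite simple group $T$ put
$$
w_p(T)=\begin{cases}1&\text{if $T$ is of type $p$},\\ K^{n-4}&\text{if $T\cong\mathrm{Alt}_n$ is large},\\ |T|&\text{otherwise},\end{cases}
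\qquad
s(T)=\begin{cases}n-4&\text{if $T\cong\mathrm{Alt}_n$ is large},\\0&\text{otherwise}.\end{cases}
$$
For a finite group $X$, let $w_p(X)$ be the product and $s(X)$ the sum of these values over its composition factors. Neither quantity increases on passing to a normal subgroup or a quotient. Moreover,
$$K^{s(X)}\le w_p(X)\le|X|,\qquad w_p(\mathrm{Alt}_n)\le K^{n-4}\quad(n\ge5).\tag{$\diamondsuit$}$$

A subgroup of $X_1\times X_2$ has a normal subgroup contained in $X_2$, with quotient embedded in $X_1$. So bounds valid for all subgroups of $X_1$ and of $X_2$ give a bound for all subgroups of the product: those for $w_p$ multiply, and those for $s$ add. We use this without further mention.

**4.1 Theorem.** *Let $q$ be a power of $p$, and let $X\le GL_d(\mathbb F_q)$, $d\ge1$. Then*
$$w_p(X)\le(q-1)^dK^{d-1}\qquad\text{and}\qquad s(X)\le d-1.$$

The closest earlier result is Collins's modular version of Jordan's theorem [4]. We need the weighted form above because it shows that large alternating factors leave little room for other factors. The proof uses an induction on composition factors in the manner of Babai, Cameron and Pálfy [3], together with Aschbacher's reductions [2]. We start with permutation groups.

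**4.2 Lemma.** *If $T\le\mathrm{Sym}_m$, then $w_p(T)\le K^{m-1}$ and $s(T)\le m-1$.*

*Proof of the lemma 4.2.* By $(\diamondsuit)$ the second inequality follows from the first. We prove the first by induction on $m$, the case $m=1$ being trivial.

If $T$ is intransitive, induction gives $w_p(T)\le K^{m-2}$. If $T$ is transitive and permutes $k$ blocks, $1<k<m$, then the kernel on the blocks contributes at most $K^{m-k}$ and the quotient at most $K^{k-1}$.

Let $T$ be primitive. If $m\ge5$ and $T\ge\mathrm{Alt}_m$, then $w_p(T)\le2K^{m-4}$. Otherwise $|T|\le4^m\le K^{m-1}$, by (F1) or because $m\le4$. $\square$

*Proof of the theorem 4.1.* We use induction on $d$, for all powers $q$ of $p$ simultaneously. The case $d=1$ is clear. Let $d\ge2$, put $V=\mathbb F_q^d$, and let $Z$ be the group of scalars. Since $X$ is normal in $XZ$, we may assume $Z\le X$.

*Case 1: $X$ is reducible.* Modulo a normal $p$-subgroup, $X$ embeds in $GL_a(\mathbb F_q)\times GL_{d-a}(\mathbb F_q)$ with $0<a<d$. Hence $w_p(X)\le(q-1)^dK^{d-2}$ and $s(X)\le d-2$.

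*Case 2: $X$ is irreducible and permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_m$, $m\ge2$.* The kernel $X_0$ of this permutation action lies in $GL_{d/m}(\mathbb F_q)^m$. Thus $w_p(X_0)\le(q-1)^dK^{d-m}$ and $s(X_0)\le d-m$. It remains to apply 4.2 to $X/X_0$.

From now on $X$ is irreducible and primitive. By Clifford's theorem every normal subgroup $M$ acts homogeneously on $V$. Its linear span is therefore a simple algebra $\mathrm{Mat}_a(\mathbb F_{q^e})$, normalized by $X$.

*Case 3: $e>1$ for some $M$.* The centralizer in $X$ of the centre $\mathbb F_{q^e}$ lies in $GL_{d/e}(\mathbb F_{q^e})$. It is normal, with cyclic quotient of order at most $e$. So $s(X)\le d/e-1$, and
$$w_p(X)\le e\,(q^e-1)^{d/e}K^{d/e-1}\le4^d(q-1)^dK^{d/2-1}\le(q-1)^dK^{d-1}.$$

*Case 4: $e=1$ and $1<a<d$ for some $M$.* Then $V=U\otimes U'$, where the span of $M$ is $\mathrm{End}(U)\otimes1$ and $b=\dim U'\ge2$. By the Skolem–Noether theorem every element of $X$ has the form $u\otimes u'$. Hence $X$ is a quotient of a subgroup of $GL_a(\mathbb F_q)\times GL_b(\mathbb F_q)$. Both bounds follow, since $a+b\le ab=d$.

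In the remaining cases every nonscalar normal subgroup of $X$ spans $\mathrm{Mat}_d(\mathbb F_q)$. Let $M/Z$ be a minimal normal subgroup of $X/Z$. Only scalars centralize $M$.

*Case 5: $M/Z$ is abelian.* Each element of $M$ is an eigenvector for the conjugation action of $M$ on $\mathrm{Mat}_d(\mathbb F_q)$. Elements of distinct cosets of $Z$ give distinct characters, so $|M/Z|\le d^2$.

If $x\in X$ acts trivially on $M/Z$, then commutation with $x$ is a homomorphism $M/Z\to Z$, which determines $x$ modulo $Z$. As $Z$ is cyclic, there are at most $d^2$ such homomorphisms. Also $|\mathrm{Aut}(M/Z)|\le(d^2)^{2\log_2d}$. Therefore
$$|X/Z|\le d^{\,2+4\log_2d}\le K^{d-1},$$
and both bounds follow from $(\diamondsuit)$.

*Case 6: $M/Z\cong S^k$ with $S$ nonabelian simple.* Let $M_i$ be the derived subgroup of the preimage of the $i$th factor. The groups $M_i$ are perfect, normal in $M$, and commute pairwise. Together with $Z$ they generate $M$.

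By Clifford's theorem the span of $M_i$ is semisimple. Its centre centralizes $M$, so consists of scalars. Thus these spans are commuting full matrix algebras over $\mathbb F_q$ which generate $\mathrm{Mat}_d(\mathbb F_q)$. They are permuted transitively by $X$. Hence $d=a^k$ for some $a\ge2$, and $S$ embeds in $PGL_a(\mathbb F_q)$.

An element of $X$ acting trivially on $M/Z$ centralizes each perfect group $M_i$, so it is scalar. Consequently
$$S^k\le X/Z\le\mathrm{Aut}(S)\wr\mathrm{Sym}_k.\tag{1}$$

We claim that
$$w_p(S)\,|\mathrm{Out}\,S|\le(q-1)K^{a-1}.\tag{2}$$
If $S$ is of type $p$, then by (F4) the left side is at most $c_1a^2\log_2q\le(4c_1)^{a-1}(q-1)$. If $S=\mathrm{Alt}_n$ with $n\ge9$, it is at most $2K^{n-4}\le2K^{a-2}$ by (F2). Otherwise it is at most $c_1^a\le K^{a-1}$ by (F3). This proves (2).

Now (1), (2) and 4.2 give
$$w_p(X)\le(q-1)\bigl((q-1)K^{a-1}\bigr)^kK^{k-1}=(q-1)^{k+1}K^{ka-1}.$$
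Further, $\mathrm{Out}\,S$ is solvable and $s(S)\le a-2$ by (F2), so $s(X)\le k(a-2)+k-1\le ka-1$. Since $k+1\le ka\le a^k=d$, both bounds follow. $\square$

*Proof of the theorem 1.2.* Let $p_1,p_2$ be the residue characteristics. Let $B$ be as in $1^\circ$, and let $H$ be any subgroup of $G(B)$. A $p$-group has $w_p=1$ and $s=0$, so 3.1 and 4.1 yield
$$w_{p_i}(H)\le(q_i-1)^NK^{N-1}\quad(i=1,2),\qquad s(H)\le N-1.\tag{1}$$

Put $s=s(H)$ and $t=N-1-s\ge0$. Write $|H|=\alpha\beta$, where $\alpha$ is the product of the orders of the large alternating composition factors.

Every other composition factor $T$ satisfies $|T|\le w_{p_1}(T)w_{p_2}(T)$, because it is not of both types. Hence $\beta K^{2s}\le w_{p_1}(H)w_{p_2}(H)$, and (1) gives
$$\beta\le\bigl((q_1-1)(q_2-1)\bigr)^NK^{2t}.\tag{2}$$

To estimate $\alpha$, note that for $u\ge55$ and $v\ge1$
$$\frac{(u+v+4)!}{(u+4)!}=\prod_{j=5}^{v+4}(u+j)\ \ge\ 12\prod_{j=5}^{v+4}j=\frac{(v+4)!}{2}.$$
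Large alternating groups have degree greater than $60$. So induction on the number of these factors gives
$$\alpha\le(s+4)!=(N+3-t)!\le\frac{(N+3)!}{t!}.\tag{3}$$
Since $K^{2t}/t!\le\exp(K^2)$, the inequalities (2) and (3) prove $1^\circ$ with $c=\exp(K^2)$.

Now let $O$ be homogeneous. The residue classes modulo $\mathfrak p_1\cap\mathfrak p_2$ cut $O$ into at most $(q_1q_2)^N$ nonempty parts. The group $G(O)$ permutes these parts transitively, and the stabilizer of a part $B$ is transitive on $B$. Thus
$$|O|\le(q_1q_2)^N|B|\le(q_1q_2)^N|G(B)|,$$
and $2^\circ$ follows. $\square$

Together with 2.1, this completes the proof of 1.1.

## 5. Consequences: a discussion.

The bounds of 1.2 do not depend on the number of maps, on their degrees, or on ramification. For example, the ring of integers of a number field of degree $n$ has residue fields of characteristics $2$ and $3$ and of orders at most $2^n$ and $3^n$. Every periodic orbit in dimension $N$ over this ring therefore has at most $c\cdot36^{nN}(N+3)!$ points.

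The theorem also applies to projective space. It gives a counterpart, for arbitrary families of maps, of the good-reduction bounds for a single map in [6], [11].

**5.1 Corollary.** *Let $F$ be a number field, and let $\mathfrak p_1,\mathfrak p_2$ be primes of $F$ with norms $q_1,q_2$ and distinct residue characteristics. Suppose that a finite set $O\subset\mathbb P^N(F)$ is permuted transitively by a monoid of endomorphisms of $\mathbb P^N$ over $F$, all having good reduction at $\mathfrak p_1$ and $\mathfrak p_2$. Then*
$$|O|\le4c\,\bigl(q_1(q_1-1)\,q_2(q_2-1)\bigr)^N(N+3)!.$$

*Proof.* Let $A$ be the ring of elements of $F$ integral at both primes. It is a principal ideal domain. Reduction at the two primes cuts $O$ into at most $4(q_1q_2)^N$ parts, which are permuted transitively.

Let $B$ be one part. After a change of coordinates in $GL_{N+1}(A)$ it contains $(1:0:\dots:0)$. All its points then have the form $(1:z)$ with $z\equiv0\pmod{\mathfrak p_1\cap\mathfrak p_2}$.

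An endomorphism with good reduction is given by forms $f_0,\dots,f_N$ over $A$ having no common zero modulo either prime. If it preserves $B$, then $f_0(1,z)$ is a unit of $A$ at each point of $B$. By 2.2, $2^\circ$, the endomorphism agrees on $B$ with a polynomial map over $A$. Thus $B$ is homogeneous, and 1.2, $1^\circ$ applies. $\square$

*Note.* Factorial growth requires large alternating sections. If the group permuting an orbit in $\mathbb Z^N$ has none, for instance if it is solvable, then $\alpha=1$ in the proof of 1.2. The orbit then has at most $(12K^2)^N$ points.

For $A=\mathbb Z$, part $1^\circ$ of 1.2 bounds an orbit within one residue class modulo $6$ by $c\cdot2^N(N+3)!$. The signed permutations of $(6,12,\dots,6N)$ form such an orbit with $2^NN!$ points. So this bound is sharp up to a factor $O(N^3)$.

For unrestricted orbits, Theorem 1.1 gives
$$6\ \le\ \liminf_{N\to\infty}\left(\frac{C(N)}{N!}\right)^{1/N}\le\ \limsup_{N\to\infty}\left(\frac{C(N)}{N!}\right)^{1/N}\le\ 12.$$
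The exact exponential constant is not determined here. The upper bound allows an orbit to meet all $6^N$ classes modulo $6$ in parts of maximal size. I expect that this cannot happen and that the limit is $6$, but I have not proved it.
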